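\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}{\mathbb{E}}

\begin{document}

\title{Sharp limits on the masking of photodarkening by copper in amorphous
chalcogenides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Copper is thought to mask photodarkening in arsenic chalcogenides because its
electronic states lie at the same energies as those of photoinduced defects.
We replace this qualitative argument by exact inequalities for random
tight-binding alloys, valid for any network, system size and strength of
hybridization.
Equal level energies turn out to be insufficient.
Masking occurs in every host if and only if the local perturbations $D$ and $C$
due to a defect and to a Cu atom obey $D\le\theta C$ with $0\le\theta\le1$.
For Cu and defect concentrations $x$ and $c$, the edge then shifts by at most
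$\Omega\theta c/(x+c)$ at every absorption level, where $\Omega$ is the
strength of the Cu perturbation.
This bound is attained.
For an exponential edge we obtain a stronger optimal bound, which for dilute
defects and small $x$ varies as $c\,x^{-\theta}/\ln(1/x)$, together with a lower bound that
excludes a true threshold concentration.
\end{abstract}

\maketitle

%\section{Introduction}

Band-gap light moves the absorption edge of glassy As$_2$S$_3$ and
As$_2$Se$_3$ to lower energy, and a little copper removes this photodarkening.
Liu and Taylor found that 1\% of Cu suffices in the sulfide and 5\% in the
selenide \cite{Liu87}.
They suggested that Cu states hide the effect, or else that Cu disrupts the
medium-range order of the lone pairs \cite{Liu90}.
Photoinduced dichroism survives alloying \cite{Bolle}, which is easier to
reconcile with masking.
Microscopic support for masking comes from the simulations of Simdyankin
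\textit{et al.} \cite{Sim05}, whose alloy models contain 60 network atoms and
up to four Cu atoms.
In these models Cu $3d$ states form the top of the valence band, at about the
same energies as the states of photoinduced [As$_4$]$^-$-[S$_3$]$^+$ pairs
\cite{SimPRL}.
It was inferred that photodarkening would be invisible against this background.

To our knowledge, this inference has not been made quantitative.
It does not give the size of the remaining shift or its dependence on the Cu
content.
Nor does it cover a macroscopic sample, in which Cu atoms and defects are
sometimes neighbors and hybridize.
Continuity theorems for random Hamiltonians \cite{Hislop,Shamis} bound the
absolute change in the density of states, and so cannot locate an edge once the
density falls below their error.
Here we bound the displacement of the edge itself, uniformly in the absorption
level, and determine exactly when masking is guaranteed.

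%\section{Methodology}

We divide a finite network of arbitrary size into cells $i$ and write the
Hamiltonian of one electron-hole pair as
\begin{equation}
H=H_0-\sum_i W_i .
\label{H}
\end{equation}
The host term $H_0$ is any Hermitian matrix.
It may contain topological disorder, hopping of either sign and the
electron-hole attraction.
Independently in each cell, $W_i=C_i$ with probability $x$ (a Cu atom),
$W_i=D_i$ with probability $c$ (a photoinduced defect), and $W_i=0$ otherwise.
Before illumination $c=0$.
The Hermitian matrices $C_i$ and $D_i$ may involve several orbitals and differ
from cell to cell, and none of the terms need commute.
Copper orbitals that are absent from the host are treated after Theorem~3.

Let $X_+$ denote the positive part of a matrix $X$.
For any choice of numbers $\theta_i\in[0,1]$, put $\theta=\max_i\theta_i$ and
\begin{equation}
\Omega=\Big\|\sum_i (C_i)_+\Big\|,\qquad
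\eta=\Big\|\sum_i (D_i-\theta_iC_i)_+\Big\| .
\label{Om}
\end{equation}
Thus $\theta$ is the strength of a defect relative to a Cu atom, and $\eta$
measures the part of the defect that copper does not cover.
Neither energy grows with the size of the sample.
For example, if each basis state is touched by at most $m$ cells, then
$\Omega\le m\max_i\|C_i\|$.

As in Ref.~\cite{Sim05}, we locate the edge from densities of states.
With $\av$ the average over the cells, let
\begin{equation}
A_{x,c}(\omega)=\av\,\Tr f(\omega-H),
\label{A}
\end{equation}
where $f\ge0$ is nondecreasing, convex and not constant.
The edge $\omega(x,c)$ is the least photon energy at which $A_{x,c}$ reaches a
chosen level $\alpha>\inf A_{x,c}$, and the photodarkening is
\begin{equation}
\delta=\omega(x,0)-\omega(x,c).
\end{equation}
If only the valence band is perturbed, $H$ can be taken to act on the hole alone
and $f$ to be the conduction-band density of states.
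Equation~(\ref{A}) is then the usual constant-matrix-element expression for the
absorption \cite{Mott}, and convexity holds for a linear band edge, with or
without a smoothly joined exponential tail.
If both bands are perturbed, $f(z)=\max(z,0)$ gives the twice-integrated pair
density of states and $f(z)=e^{\beta z}$ gives its Laplace transform.
For a rigid shift of the spectrum, all choices give the same $\delta$.

We use repeatedly that $\Tr f(X)$ is a nondecreasing, convex function of the
Hermitian matrix $X$ \cite{Carlen}.
Singling out one cell and collecting all other terms of $H$ in $K$, we write
$\phi(W)=\Tr f(\omega-K+W)$.

%\section{Results}

\textit{Theorem 1.} For every host, every $f$ and every level $\alpha$,
\begin{equation}
\delta\le\eta+\Omega\,\frac{\theta c}{x+c}.
\label{main}
\end{equation}
If $D_i\le\theta C_i$ for all $i$ and $H_0$ does not depend on $x$, then also
\begin{equation}
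\delta\le\omega(x,0)-\omega(x+\theta c,0).
\label{comp}
\end{equation}

\textit{Proof.} We use a coupling of the kind familiar from the theory of convex
order \cite{Strassen}.
Fix a cell, drop its index from $C$ and $D$, and define
\[
a=\frac{\theta_i c}{x+c},\qquad b=\frac{\theta_i x}{x+c},\qquad
Y=(D-\theta_iC)_+ +aC_+ .
\]
Then $a,b\in[0,1]$, $a+b=\theta_i$ and $xa=cb$.
Moreover $Y\ge0$, $Y\ge aC$ and $Y\ge D-bC$.
The last two inequalities can be written as
\begin{align*}
C&\le(1-a)(C+Y)+aY,\\
D&\le b(C+Y)+(1-b)Y .
\end{align*}
Monotonicity and convexity therefore give
\begin{align*}
\phi(0)&\le\phi(Y),\\
\phi(C)&\le(1-a)\phi(C+Y)+a\,\phi(Y),\\
\phi(D)&\le b\,\phi(C+Y)+(1-b)\phi(Y).
\end{align*}
Add these with weights $1-x-c$, $x$ and $c$.
Since $xa=cb$, the right-hand side becomes
$(1-x)\phi(Y)+x\,\phi(C+Y)$.
This is the average for an unilluminated cell carrying the extra fixed term $Y$.
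The inequality holds for every $K$, so the cells can be replaced one after
another.
At the end the extra terms satisfy $\sum_iY_i\le\bar s$, where $\bar s$ is the
right-hand side of Eq.~(\ref{main}).
Hence $A_{x,c}(\omega)\le A_{x,0}(\omega+\bar s)$ for all $\omega$, which proves
Eq.~(\ref{main}).

If $D\le\theta C$, then
\begin{equation}
\phi(D)\le\phi(\theta C)\le(1-\theta)\phi(0)+\theta\,\phi(C).
\label{dom}
\end{equation}
Replacing the cells in turn gives $A_{x,c}\le A_{x+\theta c,0}$, and
Eq.~(\ref{comp}) follows. $\square$

The concentration dependence in Eq.~(\ref{main}) cannot be improved.
Take isolated orbitals with excitation energy $E_0$, and let $C=\Omega$,
$D=\theta\Omega$ and $f(z)=\max(z,0)$.
Per cell, $A_{x,0}(E_0)=x\Omega$.
For $\bar s=\Omega\theta c/(x+c)$,
\[
A_{x,c}(E_0-\bar s)=x(\Omega-\bar s)+c(\theta\Omega-\bar s)=x\Omega ,
\]
so $\delta=\bar s$ at this level.

When $\eta=0$, copper lowers the largest possible shift from $\theta\Omega$ by
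the factor $c/(x+c)$.
Masking is thus assured once Cu atoms greatly outnumber the defects, however the
two hybridize.
Equation~(\ref{main}) compares two samples at the same $x$, so it remains valid
if alloying also changes the host.
Equation~(\ref{comp}) says that light does no more to the edge than an extra
amount $\theta c$ of copper, an effect that can be measured in the dark.

We next show that the condition $\eta=0$ is necessary.
Let $\delta_*$ be the shift of the lowest excitation energy that occurs in any
arrangement of the cells.
It is the limit of $\delta$ as $\alpha\to0$ for $f(z)=\max(z,0)$, and it has the
same value for all $x,c>0$ with $x+c<1$.

\textit{Theorem 2.} The shift $\delta_*$ vanishes for every host if and only if
for each $i$ there is a $\theta_i\in[0,1]$ with $D_i\le\theta_iC_i$.

\textit{Proof.} Write $\langle\cdot\rangle$ for the expectation in a unit vector
$\psi$.
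After illumination the lowest energy is
\begin{equation}
\min_\psi\Big[\langle H_0\rangle
-\sum_i\max\big(0,\langle C_i\rangle,\langle D_i\rangle\big)\Big].
\label{min}
\end{equation}
Before illumination it is the same expression without $\langle D_i\rangle$.
If $D_i\le\theta_iC_i$, then $\langle D_i\rangle\le\max(0,\langle C_i\rangle)$,
and the two agree.

Conversely, suppose that no $\theta_j$ exists for some cell $j$.
The pairs $(\langle C_j\rangle,\langle D_j\rangle)$ form a compact convex set,
by the Toeplitz-Hausdorff theorem.
The minimax theorem then gives (a form of Yuan's lemma \cite{Yuan})
\begin{align*}
\gamma&\equiv\min_{0\le\theta_j\le1}\max_\psi\,\langle D_j-\theta_jC_j\rangle\\
&=\max_\psi\big[\langle D_j\rangle-\max(0,\langle C_j\rangle)\big]>0 .
\end{align*}
Let $\chi$ attain the last maximum, and take
$H_0=E_0-\Gamma|\chi\rangle\langle\chi|$.
As $\Gamma\to\infty$, the minimizers before and after illumination both tend to
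$\chi$, up to a phase.
Every cell then makes a nonnegative contribution to $\delta_*$, and cell $j$
contributes $\gamma$.
Hence $\delta_*>0$ for large $\Gamma$. $\square$

This criterion differs from the coincidence of energies used in
Ref.~\cite{Sim05}, as a small example shows.
Take two cells with orbitals $p_i$ and $d_i$ of equal energy, and let the host
couple $d_1$ to $p_2$ and $d_2$ to $p_1$ with amplitude $t>0$.
Put $C_i=\Omega|d_i\rangle\langle d_i|$ and
$D_i=\Omega|p_i\rangle\langle p_i|$.
One Cu atom and one defect give identical spectra, with binding energy
$\lambda=\Omega/2+(\Omega^2/4+t^2)^{1/2}$ measured from the bare orbital energy.
Two Cu atoms, or two defects, bind no more strongly.
A Cu atom next to a defect, however, binds by $\Omega+t$.
The lowest excitation energy therefore shifts by $\lambda-t$ in the pure host and by
$\Omega+t-\lambda$ in the alloy.
For $t=\Omega$, 62\% of the shift survives at every Cu concentration.

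Photodarkening is commonly measured on the exponential part of the edge, where a
much stronger result holds.
Take $f(z)=e^{\beta z}$, with $1/\beta$ playing the role of the Urbach energy.
Then, independently of $\alpha$,
\[
\delta=\beta^{-1}\ln(Z'/Z),\qquad Z=\av\,\Tr e^{-\beta H},
\]
where a prime denotes the illuminated state.
We assume $C_i\ge0$ and allow a general photoinduced change.
Let $W_i=u_iC_i$, where the $u_i$ are bounded, independent and identically
distributed, with $M(\ell)=\av\,e^{\ell u}$ in the dark and $M'(\ell)$ after
illumination.
Define
\begin{equation}
s(\ell)=\frac1\ell\ln\frac{M'(\ell)}{M(\ell)},\qquad 0<\ell\le\beta\Omega,
\end{equation}
and let $s_+$ and $s_-$ be its supremum and infimum.

\textit{Theorem 3.} For every host, $\delta\le\Omega\max(s_+,0)$.
If $\sum_iC_i$ equals $\Omega$ times the identity, then
\begin{equation}
\Omega s_-\le\delta\le\Omega s_+ .
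\label{two}
\end{equation}

\textit{Proof.} Stahl's theorem \cite{Stahl}, in the form given in
Ref.~\cite{Eremenko}, states that for Hermitian matrices $X$ and $B$,
\begin{equation}
\Tr e^{X+uB}=\int e^{u\ell}\,d\mu(\ell),
\label{BMV}
\end{equation}
where $\mu$ is a nonnegative measure supported between the smallest and largest
eigenvalues of $B$.
Its use for exchanging random summands one at a time is due to Tropp, who
compared random matrix sums with Gaussian ones \cite{Tropp}.
We take $X=-\beta K$ and $B=\beta C_i$, so that $\mu$ is supported in
$[0,\beta\Omega]$.
On this interval $M'(\ell)\le e^{\ell s_+}M(\ell)$.
Averaging Eq.~(\ref{BMV}) over $u_i$ gives
\begin{align*}
\av'\,\Tr e^{X+u_iB}&=\int M'\,d\mu\le\int e^{\ell s_+}M\,d\mu\\
&=\av\,\Tr e^{X+(u_i+s_+)B}.
\end{align*}
After all cells have been replaced,
\[
Z'\le\av\,\Tr\exp\Big(-\beta H+\beta s_+\sum_iC_i\Big),
\]
with the average taken in the dark.
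The reverse inequality holds with $s_-$ in place of $s_+$.
Both claims follow from $0\le\sum_iC_i\le\Omega$, the upper inequality being an
equality in the second case. $\square$

The function $s$ has a direct meaning.
For a single state shared equally by $n$ cells, $C_i=\Omega/n$ and
$Z\propto M(\beta\Omega/n)^n$, so that
\begin{equation}
\delta=\Omega\,s(\beta\Omega/n).
\label{n}
\end{equation}
Either bound in Eq.~(\ref{two}) is therefore attained whenever its extremum
falls at $\ell=\beta\Omega/n$ with integer $n$.
Every $\ell>0$ has this form for some $\beta$, so no better bound can hold for
all hosts and all $\beta$.

Theorem~3 also applies to the true dipole-weighted spectrum if, in some basis,
the perturbations are diagonal, $H_0$ has nonpositive off-diagonal elements, and
the dipole vector $\xi$ has nonnegative components.
In that case the Trotter formula expresses
$\langle\xi|e^{X+uB}|\xi\rangle$ as a limit of sums of terms $e^{u\ell}$, with
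nonnegative weights and $0\le\ell\le\|B\|$.
This replaces Eq.~(\ref{BMV}) and also supplies the required monotonicity.

For defects with $D_i=\theta C_i$ we have
\begin{equation}
s(\ell)=\frac1\ell\ln\left[1+\frac{c\,(e^{\theta\ell}-1)}{1+x(e^\ell-1)}\right].
\label{s}
\end{equation}
General defects obey $D_i\le\theta C_i+(D_i-\theta_iC_i)_+$, because $C_i\ge0$.
Using monotonicity and $\ln(1+z)\le z$, we obtain
\begin{equation}
\delta\le\eta+c\,\Omega\,\kappa,\qquad
\kappa=\sup_{\ell>0}\frac{e^{\theta\ell}-1}{\ell\,[1+x(e^\ell-1)]}.
\label{kappa}
\end{equation}
For $0<\theta\le1$ and $x\to0$,
\begin{equation}
\kappa\sim\theta^\theta(1-\theta)^{1-\theta}\,\frac{x^{-\theta}}{\ln(1/x)} .
\label{asym}
\end{equation}
To see this, put $L=\ln(1/x)$ and $y=xe^\ell$, and fix a small $\epsilon>0$.
For $\ell<(1-\epsilon)L$, the ratio in Eq.~(\ref{kappa}) is at most
$x^{-(1-\epsilon)\theta}$, which is negligible.
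For larger $\ell$ it is at most
$x^{-\theta}y^\theta/[(1-\epsilon)(1-x)(1+y)L]$.
At fixed $y$ it is asymptotic to $x^{-\theta}y^\theta/[(1+y)L]$.
Since $\sup_y y^\theta/(1+y)=\theta^\theta(1-\theta)^{1-\theta}$, with $0^0=1$,
Eq.~(\ref{asym}) follows.

\begin{table}[t]
\caption{Values of the coefficient $\kappa$ defined in Eq.~(\ref{kappa}).
For $\eta=0$, the shift of an exponential edge is at most $c\,\Omega\kappa$ in
any host.}
\begin{tabular*}{8cm}{@{\extracolsep{\fill}}lccc}
\hline\hline
$x$ & $\theta=0.5$ & $\theta=0.75$ & $\theta=1$\\
\hline
0.1\% & 2.30 & 13.1 & 98.9\\
1\%   & 1.04 & 3.36 & 13.4\\
5\%   & 0.65 & 1.45 & 3.65\\
\hline\hline
\end{tabular*}
\label{tab}
\end{table}

Table~\ref{tab} shows the magnitudes involved.
As an illustration, and not a fit, take $\Omega=1$~eV, $1/\beta=50$~meV,
$c=0.3$\%, $\theta=0.75$ and $\eta=0$.
By Eq.~(\ref{n}), a state spread over three cells darkens by 55~meV in the pure
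glass.
With $x=1$\%, no host can darken by more than about 10~meV.
For $\theta=1$, a similar guarantee requires $x\approx5$\%.
A modest difference in relative strength is thus enough to produce thresholds as
far apart as those reported for the sulfide and the selenide \cite{Liu87}.

Such thresholds need only reflect the experimental resolution.
Suppose that $\sum_iC_i=\Omega$ and $D_i=\theta C_i$ with $\theta>0$.
The function (\ref{s}) is positive and tends to $c\theta$ as $\ell\to0$, so
$s_->0$.
By Eq.~(\ref{two}), no amount of copper makes $\delta$ vanish while $c>0$.
If instead the defect is the stronger center, $\theta>1$,
Eq.~(\ref{min}) gives $\delta_*=(\theta-1)\Omega$ in every host.
Equal strength is therefore the borderline case.

Theorem~3 is not restricted to dilute defects.
Suppose that light broadens the levels of all Cu-free cells, changing $u=0$ into
$u=\pm\sigma/\Omega$ with equal probabilities.
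Then $M'-M=(1-x)[\cosh(\sigma\ell/\Omega)-1]$, and at fixed $\beta$
\begin{equation}
\delta\le\frac{\sigma^2}{2\Omega}\,w+O(\sigma^4),\qquad
we^{w+1}=\frac{1-x}{x}.
\end{equation}
Here $w$ is the maximum of $(1-x)\ell/M(\ell)$, which is reached at $\ell=w+1$.
At $x=1$\%, $w=2.63$.
The corresponding coefficient for the pure glass can be as large as
$\beta\Omega$, which is 20 in the example above.
Uniform broadening is thus masked too, but its worst-case residue varies
logarithmically with $x$ rather than as a power.

A real Cu atom brings its own $3d$ orbitals, and we now include them in the hole
Hamiltonian.
Let their excitation energies form a matrix $e_i$ with $e_-\le e_i\le e_+$, and
let them couple to the host through $V_i$, with $\|V_i\|\le v$.
Assume that each host orbital is coupled to at most $m$ cells, and that every
arrangement has $H\ge E_{\min}$ for some $E_{\min}<e_+$.
Take $f(z)=0$ for $z\le0$, and keep $H_0$ fixed.

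\textit{Theorem 4.} If $D_i\le\theta R_i$ with $0\le\theta\le1$, where
$R_i=V_iV_i^\dagger/(e_+-E_{\min})$, then Eq.~(\ref{comp}) holds and
\begin{equation}
\delta\le m\left(\frac\Lambda2+\sqrt{\frac{\Lambda^2}4+v^2}\right)
\frac{\theta c}{x+\theta c},
\label{d}
\end{equation}
where $\Lambda=\max[0,\omega(x,0)-e_-]$.

\textit{Proof.} Let $H_{\rm Cu}$ be $K$ with a Cu atom added in cell $i$, and put
$g=e_+-E_{\min}$.
For any vector $\psi$ in the space of $K$, use the trial vector
$\Psi=(\psi,-V_i^\dagger\psi/g)$.
For $E\ge E_{\min}$ we have $e_i-E\le g$, and so
\[
\langle\Psi|H_{\rm Cu}-E|\Psi\rangle\le\langle\psi|K-R_i-E|\psi\rangle .
\]
Thus $H_{\rm Cu}$ has at least as many levels below $E$ as $K-R_i$.
Taking $E=E_{\min}$ shows that neither has any below $E_{\min}$, so the
comparison holds for all $E$.
Consequently $\phi(R_i)\le\Tr f(\omega-H_{\rm Cu})$.
Combining this with Eq.~(\ref{dom}), written for $R_i$, and replacing the cells
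in turn proves Eq.~(\ref{comp}).

Now give each Cu-free cell uncoupled auxiliary orbitals at the energy
$\omega(x,0)$.
They do not contribute to $A$ for $\omega\le\omega(x,0)$, so they leave the edge
at concentration $x$ unchanged and can only lower any other edge.
The model now has the form (\ref{H}), with
\[
C_i=\begin{pmatrix}0&-V_i\\-V_i^\dagger&\omega(x,0)-e_i\end{pmatrix}.
\]
The largest eigenvalue of $C_i$ is at most the bracket in Eq.~(\ref{d}), and
$\Omega$ is at most $m$ times this.
Equation~(\ref{main}), applied to ``defects'' $D_i=C_i$ of concentration
$\theta c$, then bounds the right-hand side of Eq.~(\ref{comp}) as claimed.
$\square$

There is one kind of defect state that valence-band copper cannot cover.
The [As$_4$]$^-$-[S$_3$]$^+$ pair also has an empty level below the conduction
band \cite{SimPRL}.
If $C_i$ acts only on the hole, a pair state with the electron on the defect and
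the hole elsewhere has $\langle C_i\rangle=0<\langle D_i\rangle$, which violates
the criterion of Theorem~2.
In Ref.~\cite{Sim05}, Cu states at the conduction edge arise only from three-
and four-fold planar centers, which were assigned to Cu(II).
A formal electron count points to a different valence.
Model~2 of that work has one linear and one square-planar center and 358 valence
electrons.
The assignment $d^{10}+d^9$ would leave 339 electrons for the network, which
cannot all be paired as a spin-unpolarized insulating solution requires.
With one empty $d$-derived level, the planar center counts as $d^8$, or Cu(III).
If real glasses lack such centers, the observed masking suggests that
photodarkening is mainly a movement of the valence edge.

These results assume additive, independently placed local perturbations.
Apart from the dipole-weighted case noted after Theorem~3, they concern edges defined by
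densities of states.
We have not computed $\theta$, $\eta$ or $c$ for a real glass, so we do not
claim to have excluded an additional suppression of defect formation by copper.

%\section{Conclusions}

To conclude, the masking of photodarkening by copper is governed by the local
operator inequality $D\le\theta C$, and a coincidence of level energies does not
ensure it.
When the inequality holds, the edge shifts by at most $\Omega\theta c/(x+c)$, for
any network and at any absorption level.
On an exponential edge the optimal bound is given by Eq.~(\ref{s}), and for
dilute defects and small $x$ it falls as $x^{-\theta}/\ln(1/x)$.
All these bounds hold to all orders in the hybridization between copper, the
defects and the host.

\end{document}
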